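\documentclass[preprint,amssymb,amsmath]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Exact bounds on the effects of polymer additives in Rayleigh--Taylor turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the Oldroyd-B model indicate that polymers deplete small-scale mixing in Rayleigh--Taylor turbulence, reduce the drag on thermal plumes and enhance heat transport. We derive these effects from the equations of motion, without closure, in limits that we specify. For every smooth solution, molecular mixing lags behind the growth of the mixing layer. At fixed elastic modulus and small diffusivity $\kappa$, the lag is at least $(\tau_p/4)\ln(1/\kappa)$ to leading order in three dimensions, and twice as long in two, where $\tau_p$ is the polymer relaxation time. The bound is independent of the viscosity and excludes anomalous dissipation of temperature. For vertically uniform plumes stirred by an arbitrary horizontal flow, we give explicit conditions under which {\it drag reduction is complete} and the heat flux reaches its free-fall maximum. There are initial states for which this happens while every Newtonian fluid at least as viscous as the solvent carries an arbitrarily small fraction of that flux. Finally, the ratio of the time-averaged elastic and kinetic energies of a self-similar layer is at most of order $\tau_p/t$. This rules out the asymptotic state suggested by the simulations. The free-fall bound on the growth of the layer is derived in the Appendix.
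\end{abstract}

\maketitle

\section{Introduction}

Long-chain polymers can change a turbulent flow profoundly. The best known example is the reduction of friction in pipes \cite{toms,lumley}, but polymers also act far from walls. In thermal convection they have been found to lower the heat flux in a Rayleigh--B\'enard cell \cite{an} and to raise it in homogeneous convection \cite{bcd} and in sheared convection \cite{lzk}. They also make the turbulent mixing of a passive scalar less efficient \cite{sr}.

The Rayleigh--Taylor (RT) system displays these bulk effects together. Boffetta, Mazzino and Musacchio \cite{bmm}, extending work with Vozella \cite{bmmv}, found in simulations that polymers leave the mixing layer less mixed, reduce the drag between plumes by up to $30\%$, and increase the Nusselt number. They also asked what the asymptotic state is. Their data favored a state in which elastic and kinetic energy grow at the same rate.

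Little of this has been deduced from the equations. For inviscid Newtonian RT flow, Kalinin, Menon and Wu \cite{kmw} proved that the width of the layer and the amount of mixed fluid are at most of order $Agt^2$. General results on advection and diffusion \cite{bn,seis} give mixing times of order $\ln(1/\kappa)$ divided by the rms velocity gradient, and these degenerate as the viscosity vanishes. For Oldroyd-B fluids, bounds on the dissipation in Couette flow have recently been obtained \cite{ccw}, but at large Reynolds number they require vanishing elasticity \cite{goluskin}.

Here we obtain bounds which hold at all Reynolds and Weissenberg numbers and which exist because of the polymers. The mechanism is that a flow of finite energy cannot stretch the fluid much faster than the polymers relax. This idea is due to Balkovsky, Fouxon and Lebedev \cite{bfl}. It has a magnetic counterpart in the quenching of two-dimensional turbulent diffusion \cite{cv} and in the reduced mixing seen in magnetized RT flow \cite{sg}. Our contribution is to turn it into inequalities for mixing, drag and heat flux. To our knowledge these are the first rigorous bounds on the suppression of mixing by polymers.

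The paper is organized as follows. Section~\ref{s:model} introduces the model. Section~\ref{s:stretch} relates polymer elongation to the stretching of the fluid. In Section~\ref{s:mix} we bound molecular mixing in the full RT problem. Section~\ref{s:drag} treats drag reduction and the asymptotic state. In Section~\ref{s:heat} we compare the heat transport with that of Newtonian fluids. The Conclusions discuss the range of validity and a possible experiment. The Appendix gives a rigorous counterpart of Fermi's model.

\section{The viscoelastic Rayleigh--Taylor model}
\label{s:model}

We consider the Boussinesq Oldroyd-B equations in dimension $d=2$ or $3$. The domain is horizontally periodic, with arbitrary period, and vertically unbounded. Let $\theta_0$ be the temperature jump, $A$ the Atwood number and $s=-2T/\theta_0$. The incompressible velocity ${\bf u}$, with vertical component $w$, the field $s$ and the conformation tensor $\sigma$ obey
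\begin{equation}
\begin{aligned}
\partial_t{\bf u}+{\bf u}\cdot\nabla{\bf u}&=-\nabla p+\nu\nabla^2{\bf u}-Ag\,s\,{\bf e}_z+G\,\nabla\cdot\sigma,\\
\partial_t s+{\bf u}\cdot\nabla s&=\kappa\nabla^2 s,\\
\partial_t\sigma+{\bf u}\cdot\nabla\sigma&=(\nabla{\bf u})^T\sigma+\sigma\nabla{\bf u}-(\sigma-\mathbb I)/\lambda .
\end{aligned}
\label{model}
\end{equation}
Here $\lambda=\tau_p/2$, and $G=\nu\eta/\lambda$ is the elastic modulus, $\nu\eta$ being the polymer contribution to the viscosity. These are the equations of Ref.~\cite{bmm} without the stress diffusion used there for numerical stability. We regard $G,\lambda,\kappa>0$ and $\nu\ge0$ as independent parameters, so the Maxwell fluid $\nu=0$ is included.

Initially $\sigma=\mathbb I$, $|s|\le1$, and $s\to\pm1$ as $z\to\pm\infty$. The initial velocity and the shape of the interface are arbitrary. We consider smooth solutions for which ${\bf u}$, $s-\sgn z$, $\sigma-\mathbb I$ and their gradients decay rapidly at large $|z|$. All results hold as long as such a solution exists. The bound $|s|\le1$ persists by the maximum principle.

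An integral without a differential denotes a volume integral per unit horizontal area, and an overbar denotes a horizontal average. We define the width $h$ of the layer from the released potential energy $P$, and the width $h_m$ of the molecularly mixed fluid from the temperature variance:
\begin{equation}
P=Ag\int z(\sgn z-s)=\frac{Ag\,h^2}{12},\qquad
h_m=\frac32\int(1-s^2).
\end{equation}
For a linear mean profile, $h$ is the full width and $\Theta=h_m/h$ is the usual mixing fraction, which is about $0.8$ in Newtonian simulations \cite{cc}. In that case the temperature fluctuations in the layer have variance $T_{rms}^2=\theta_0^2(1-\Theta)/6$. We write $H(t)=\max_{r\le t}h(r)$.

Let $K=\frac12\int|{\bf u}|^2$ and $\Sigma=\frac G2\int(\tr\sigma-d)$ be the kinetic and elastic energies, and let $K_0=K(0)$. Integration by parts in (\ref{model}) gives
\begin{gather}
K(t)+\Sigma(t)+\int_0^t\!\Big(\nu\!\int|\nabla{\bf u}|^2+\frac{\Sigma}{\lambda}\Big)dr=K_0+W(t),\label{energy}\\
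W(t)=-Ag\int_0^t\!dr\!\int ws=P(t)-P(0)-2\kappa Ag\,t,\label{work}\\
\frac{dh_m}{dt}=3\kappa\int|\nabla s|^2 .\label{variance}
\end{gather}

We will compare $s$ with the ramp $\psi_\ell(z)$, equal to $2z/\ell$ for $|z|<\ell/2$ and to $\sgn z$ elsewhere. Since $|\psi_\ell|\le2|z|/\ell$,
\begin{equation}
\frac32\int(1+\psi_\ell^2-2s\psi_\ell)
=\frac32\int(1-|\psi_\ell|)^2+3\int|\psi_\ell|(1-s\sgn z)
\le\frac\ell2+\frac{h^2}{2\ell}.
\label{ramp}
\end{equation}
The left side also equals $\frac32\int[1-\bar s^2+(\bar s-\psi_\ell)^2]$. Taking $\ell=h$ we recover an interpolation inequality of the type used in Ref.~\cite{kmw}:
\begin{equation}
h_m\le\frac32\int(1-\bar s^2)\le h .
\label{interp}
\end{equation}

\section{Polymer elongation and stretching of the fluid}
\label{s:stretch}

Let $F(t,r)$ be the gradient of the flow map from time $r$ to time $t$, with $F(t,r)=F(t,0)$ for $r<0$. Along each trajectory the last equation of (\ref{model}) has the classical solution \cite{lodge}
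\begin{equation}
\sigma(t)=\int_{-\infty}^t\frac{dr}{\lambda}\,e^{-(t-r)/\lambda}\,F(t,r)F(t,r)^T .
\label{lodge}
\end{equation}
Since $\det F=1$, we have $|F|^2\equiv\tr FF^T\ge d$. Therefore $\tr\sigma\ge d$ everywhere, and
\begin{equation}
\int_{-\infty}^t\frac{dr}{\lambda}\,e^{-(t-r)/\lambda}\int\big(|F(t,r)|^2-d\big)=\frac{2\Sigma(t)}{G},
\label{stretch}
\end{equation}
with a non-negative integrand. The elastic energy thus controls all past deformations, whatever the size of the velocity gradients.

We call a function $\chi$ {\it transported} if $\partial_t\chi+{\bf u}\cdot\nabla\chi=0$, and we set $\chi(r)=\chi(0)$ for $r<0$. Along trajectories $\nabla\chi(r)=F(t,r)^T\nabla\chi(t)$, so (\ref{lodge}) gives
\begin{equation}
\int_{-\infty}^t\frac{dr}{\lambda}\,e^{-(t-r)/\lambda}\int|\nabla\chi(r)|^2=\int\nabla\chi(t)\cdot\sigma(t)\nabla\chi(t).
\label{back}
\end{equation}
This controls gradients backward in time. Forward in time they are amplified by $F^{-T}$. Its norm is the largest singular value of $F$ if $d=2$, and the product of the two largest if $d=3$. Hence
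\begin{equation}
|\nabla\chi(t)|\le|\nabla\chi(r)|\times
\begin{cases}|F(t,r)|,&d=2,\\ \frac12|F(t,r)|^2,&d=3.\end{cases}
\label{forward}
\end{equation}

In two dimensions the elastic energy therefore bounds $\int|\nabla\chi|^2$, which is the quantity that diffusion acts on. In three dimensions it bounds only $\int|\nabla\chi|$, that is, the area of the isosurfaces. This loss is familiar from the theory of Sobolev homeomorphisms \cite{chm}. We will overcome it by combining (\ref{forward}) with (\ref{back}).

\section{Effects of polymers on molecular mixing}
\label{s:mix}

Our first result compares the mixed width at time $t$ with the width that the layer had reached at an earlier time $t_*$.

\begin{theorem}
\label{t:mix}
Let $0\le t_*\le t$, $D=(t-t_*)/\lambda$ and $\Lambda=d\,H(t)+(2/G)\max_{r\le t}\Sigma(r)$. Then
\begin{equation}
\sqrt{h_m(t)}\le\sqrt{H(t_*)}+10\sqrt Z,\qquad
Z=\begin{cases}(\kappa\lambda\Lambda\,e^{D})^{1/3},&d=2,\\[2pt]
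(\kappa\lambda\Lambda^3e^{2D})^{1/5},&d=3.\end{cases}
\label{main}
\end{equation}
\end{theorem}

The ratio $\Lambda/H$ measures the mean square elongation of the polymers in the layer. It need not be known in advance. The Appendix shows that
\begin{equation}
\Lambda\le d\,h_F+\frac{Ag\,h_F^2}{6G},\qquad
h_F=\Big[\Big(h(0)^2+\frac{12K_0}{Ag}+24\kappa t\Big)^{1/4}+\sqrt{Ag}\,t\Big]^2 .
\label{apriori}
\end{equation}
Neither (\ref{main}) nor (\ref{apriori}) contains the viscosity or the size of the box.

{\it Proof.} Set $\ell=\max\{H(t_*),9Z\}$. It suffices to show that $\sqrt{h_m(t)}\le\sqrt\ell+7\sqrt Z$. If $\ell\ge H(t)$ this follows from (\ref{interp}), so we assume $\ell<H(t)$.

Choose $t_0\in[t_*-\lambda,t_*]$ and put $t_0^+=\max(t_0,0)$. Let $\psi$ be the transported function equal to $\psi_\ell$ at time $t_0^+$. Following a standard device \cite{ckrz}, we compare $s$ with $\psi$ through
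\begin{equation}
Q=\frac32\int(1+\psi^2-2s\psi)=3\int(1-s\psi)-\frac32\int(1-\psi^2).
\end{equation}
The last integral is constant in time. Moreover $h_m\le Q$, and $Q(t_0^+)\le\ell$ by (\ref{ramp}).

For $r\ge t_0^+$, let $N(r)$ be the integral of $|F(r,t_0)|^2$ over the fluid that lies in $|z|<\ell/2$ at time $t_0^+$. Set $N(r)=0$ for $r<t_0^+$. Denote by $[\,\cdot\,]$ the uniform average over $t_0$. Since $r-t_0\le r-t_*+\lambda$, Eq.~(\ref{stretch}) gives, for $\max(0,t_*-\lambda)\le r\le t$,
\begin{equation}
[N(r)]\le d\,\ell+e^{1+(r-t_*)/\lambda}\,\frac{2\Sigma(r)}{G}\le\Lambda\,e^{1+(r-t_*)/\lambda}.
\label{Nbound}
\end{equation}

{\it Two dimensions.} We have $dQ/dt=3\kappa\int\nabla s\cdot\nabla\psi$. The Schwarz inequality and (\ref{variance}) give
\[
h_m(t)\le\ell+\sqrt{h_m(t)\,Y},\qquad Y=3\kappa\int_{t_0^+}^t dr\int|\nabla\psi|^2 .
\]
Hence $\sqrt{h_m(t)}\le\sqrt\ell+\sqrt Y$. By (\ref{forward}), $\int|\nabla\psi|^2\le4N/\ell^2$, so (\ref{Nbound}) yields $[Y]\le12e\,Z^3/\ell^2\le Z$. We conclude by choosing a $t_0$ for which $Y\le[Y]$.

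{\it Three dimensions.} Cut $[t_0^+,t]$ at the times $r_j=t-j\lambda$, $j=0,1,\dots$. This gives intervals $I_j$ of length at most $\lambda$, with right end $r_j$. Let $V_j=\int|\nabla\psi(r_j)|$, and let $V_j=0$ if the interval $I_j$ is absent. By (\ref{forward}) and (\ref{Nbound}),
\begin{equation}
V_j\le N(r_j)/\ell,\qquad [V_j]\le\mathcal V_j\equiv\Lambda\,e^{1+D-j}/\ell .
\label{area}
\end{equation}

Let $\chi_j$ be the transported function which, at time $r_j$, equals the average of $\psi(r_j)$ over balls of radius $\rho_j$. Since $|\psi|\le1$, at that time
\begin{equation}
\int|\chi_j-\psi|\le\frac34\rho_jV_j,\qquad
|\nabla\chi_j|\le\frac{3}{2\rho_j},\qquad
\int|\nabla\chi_j|\le V_j .
\label{moll}
\end{equation}
The first of these bounds holds throughout $I_j$, because both functions are transported. We now apply (\ref{back}) at time $r_j$, with $\nabla\chi_j\cdot\sigma\nabla\chi_j\le3|\nabla\chi_j|^2+(\tr\sigma-3)|\nabla\chi_j|^2$. This gives
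\begin{equation}
\int_{I_j}dr\int|\nabla\chi_j|^2\le e\lambda\Big(\frac{9V_j}{2\rho_j}+\frac{9\Lambda}{4\rho_j^2}\Big).
\label{chi}
\end{equation}

Replacing $\psi$ by $\chi_j$ in $3\int(1-s\psi)$ costs at most $\frac94\rho_jV_j$ at each end of $I_j$. In between, $\frac{d}{dt}\int(1-s\chi_j)=\kappa\int\nabla s\cdot\nabla\chi_j$. Summing over $j$ and using (\ref{variance}),
\[
h_m(t)\le\ell+B+\sqrt{h_m(t)\,Y},\qquad
B=\frac92\sum_j\rho_jV_j,\qquad
Y=3\kappa\sum_j\int_{I_j}dr\int|\nabla\chi_j|^2 .
\]
It follows that $\sqrt{h_m(t)}\le\sqrt\ell+\sqrt{2(B+Y)}$.

Choose $\rho_j=3(\kappa\lambda\Lambda/\mathcal V_j)^{1/3}$, which does not depend on $t_0$. Put $\omega_j=(\kappa\lambda\Lambda\mathcal V_j^2)^{1/3}=\omega_0e^{-2j/3}$. Then $\rho_j\mathcal V_j=3\omega_j$ and $\kappa\lambda\Lambda/\rho_j^2=\omega_j/9$. If $3\omega_0\le\Lambda$, we also have $\mathcal V_j/\rho_j\le\Lambda/\rho_j^2$, and (\ref{area}) and (\ref{chi}) give
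\[
2[B+Y]\le2\Big(\frac{27}{2}+\frac{9e}{4}\Big)\frac{\omega_0}{1-e^{-2/3}}\le81\,\omega_0 .
\]
A suitable choice of $t_0$ then yields $\sqrt{h_m(t)}\le\sqrt\ell+9\sqrt{\omega_0}$. If $3\omega_0>\Lambda$, the same inequality holds because $h_m\le\Lambda$. Finally, $\ell\ge9Z$ implies $\omega_0=e^{2/3}Z^{5/3}\ell^{-2/3}\le0.46\,Z$, so that $9\sqrt{\omega_0}\le7\sqrt Z$. $\square$

Taking $t_*=0$ shows that polymers exclude anomalous dissipation of temperature. Fix $G$, $\tau_p$ and $Ag$, and keep $K_0$ bounded. Let $\kappa$ and the initial width $h(0)$ tend to zero. Then $h_m(t)\to0$, uniformly in $\nu\ge0$ and in the form of the initial perturbation. At fixed time and $d=3$, $h_m=O(h(0)+\kappa^{1/5})$. Since $\Lambda$ grows only algebraically in time, for any $\epsilon>0$ the convergence persists up to
\begin{equation}
t=(1-\epsilon)\frac{\tau_p}{4}\ln\frac1\kappa\quad(d=3),\qquad
t=(1-\epsilon)\frac{\tau_p}{2}\ln\frac1\kappa\quad(d=2).
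\label{times}
\end{equation}
Until then the two fluids behave as if they were immiscible, however turbulent the flow. The modulus may even vanish in the limit. At fixed $t$ and $\tau_p$ it is enough that $G\gg\kappa^{1/3}$ for $d=3$, and $G\gg\kappa$ for $d=2$.

At later times the theorem describes a delay. The condition $Z=\epsilon^2H(t)$ corresponds to $t-t_*=t_d$, with
\begin{equation}
t_d=\frac{\tau_p}{4}\ln\frac{\epsilon^{10}H^5}{\kappa\lambda\Lambda^3}\quad(d=3),\qquad
t_d=\frac{\tau_p}{2}\ln\frac{\epsilon^{6}H^3}{\kappa\lambda\Lambda}\quad(d=2).
\end{equation}
For a self-similar layer $h=\alpha Agt^2$ with $0\le t_d\le t$, Eq.~(\ref{main}) becomes
\begin{equation}
\sqrt\Theta\le1-t_d/t+10\,\epsilon .
\end{equation}
This is a quantitative form of the depletion of small-scale mixing, and of the increase of $T_{rms}$, observed in Ref.~\cite{bmm}.

The coefficients in (\ref{times}) are those of an exact solution of (\ref{model}), although one of infinite energy. In the flow ${\bf u}=\gamma(x,y,-2z)$, the polymer elongation stays bounded if $\gamma<1/\tau_p$. A layered field $s\propto\cos(k_0e^{2\gamma t}z)$ is damped by the factor $\exp\{-\kappa k_0^2(e^{4\gamma t}-1)/4\gamma\}$, so it disappears at $t\simeq\ln(1/\kappa)/4\gamma$. This tends to the three-dimensional value in (\ref{times}) as $\gamma\to1/\tau_p$. The flow $\gamma(x,-z)$ gives the two-dimensional value.

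\section{Drag reduction and the asymptotic state}
\label{s:drag}

Ref.~\cite{bmm} attributes the faster growth of the layer to a reduced drag between rising and sinking plumes. To isolate this mechanism we consider solutions of (\ref{model}) in $d=3$ that do not depend on $z$. They represent long plumes far from their tips. In this setting $\langle\cdot\rangle$ is the horizontal average and $\|\cdot\|$ the rms value.

Write ${\bf u}=({\bf v},w)$ and let $b=-Ag\,s$ be the buoyancy. Let $\sigma_h$ be the horizontal block of $\sigma$, and let ${\bf q}=(\sigma_{xz},\sigma_{yz})$. The pair $({\bf v},\sigma_h)$ is an arbitrary smooth solution of the two-dimensional Oldroyd-B equations and may be turbulent. With $D_t=\partial_t+{\bf v}\cdot\nabla$,
\begin{equation}
\begin{gathered}
D_tw=b+\nu\nabla^2w+G\nabla\cdot{\bf q},\qquad D_tb=\kappa\nabla^2b,\\
D_t\sigma_{zz}=2{\bf q}\cdot\nabla w-(\sigma_{zz}-1)/\lambda .
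\end{gathered}
\label{column}
\end{equation}
We start from $w=0$, $\sigma=\mathbb I$, a buoyancy $b_0\not\equiv0$ of zero mean, and any horizontal velocity of rms value $U$. The inverse width of the plumes is $k=\max|\nabla b_0|/\|b_0\|$. Plumes in free fall would carry the flux $\langle wb\rangle=t\|b_0\|^2$.

\begin{theorem}
\label{t:drag}
Let $M=2+e^{t/\lambda}U^2/G$ and
\begin{equation}
\delta=k\,(\sqrt\nu+2\sqrt\kappa)\sqrt{\frac{tM}{2}}+\frac{kt}{2}\sqrt{2G+U^2\sinh\frac t\lambda}\;.
\label{delta}
\end{equation}
Then
\begin{equation}
1-\delta\le\frac{\langle wb\rangle}{t\|b_0\|^2}\le1 .
\label{flux}
\end{equation}
The upper bound also holds for a Newtonian fluid.
\end{theorem}

{\it Proof.} The flow map has the form $({\bf x}_h,z)\mapsto({\bf X}({\bf x}_h),z+\xi({\bf x}_h))$, so $F{\bf e}_z={\bf e}_z$. By (\ref{lodge}), $\sigma-{\bf e}_z{\bf e}_z^T$ is positive semidefinite. Thus $\sigma_{zz}\ge1$ and, for every horizontal vector ${\bf n}$,
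\begin{equation}
({\bf q}\cdot{\bf n})^2\le(\sigma_{zz}-1)\;{\bf n}\cdot\sigma_h{\bf n}.
\label{schur}
\end{equation}

Let $E^2=\|w\|^2+G\langle\sigma_{zz}-1\rangle$. From (\ref{column}), $\|b\|\le\|b_0\|$ and $\frac12\frac{d}{dt}E^2+\nu\|\nabla w\|^2\le\langle wb\rangle\le E\|b_0\|$. Hence
\begin{equation}
E\le t\|b_0\|,\qquad\nu\int_0^t\|\nabla w\|^2dr\le\tfrac12t^2\|b_0\|^2 .
\label{vertical}
\end{equation}
This proves the upper bound, also for $G=0$.

The energy balance of the horizontal flow gives $\langle\tr\sigma_h-2\rangle\le U^2/G$. In the two-dimensional form of (\ref{stretch}), the negative times carry the total weight $e^{-r/\lambda}$ at time $r$. The horizontal flow map therefore satisfies $\langle|\nabla{\bf X}(r)|^2\rangle\le2+e^{r/\lambda}U^2/G$. Let $\psi$ be the transported function with initial value $b_0$. Equation (\ref{forward}) with $d=2$, followed by (\ref{back}), gives for $r\le t$
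\begin{equation}
\begin{aligned}
\|\nabla\psi(r)\|^2&\le k^2\|b_0\|^2\big(2+e^{r/\lambda}U^2/G\big)\le k^2\|b_0\|^2M,\\
G\langle\nabla\psi\cdot\sigma_h\nabla\psi\rangle(r)&\le k^2\|b_0\|^2\big(2G+U^2\sinh(t/\lambda)\big).
\end{aligned}
\label{psi}
\end{equation}

Next, $\frac12\frac{d}{dt}\|b-\psi\|^2=-\kappa\|\nabla b\|^2+\kappa\langle\nabla b\cdot\nabla\psi\rangle\le\frac\kappa4\|\nabla\psi\|^2$. Thus $\|b-\psi\|\le\delta_\kappa\|b_0\|$, with $\delta_\kappa=k\sqrt{\kappa tM/2}$. We now integrate the identity
\[
\frac{d}{dt}\langle w\psi\rangle=\langle b\psi\rangle-\nu\langle\nabla w\cdot\nabla\psi\rangle-G\langle{\bf q}\cdot\nabla\psi\rangle
\]
from $0$ to $t$. The first term contributes at least $t\|b_0\|^2(1-\delta_\kappa)$. By (\ref{vertical}) and (\ref{psi}), the second contributes at most $t\|b_0\|^2k\sqrt{\nu tM/2}$ in modulus. By (\ref{schur}), (\ref{vertical}) and (\ref{psi}), the third contributes at most $t\|b_0\|^2$ times the last term of (\ref{delta}). Finally, $\langle wb\rangle\ge\langle w\psi\rangle-\|w\|\,\|b-\psi\|$, which costs a second $\delta_\kappa$. $\square$

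In analogy with Ref.~\cite{bmm}, define the drag coefficient $f$ as the work done by buoyancy divided by the kinetic energy $\frac12\|w\|^2$ of the plumes. The value $f=1$ means that nothing is lost. For $\delta<1$, Theorem~\ref{t:drag} and (\ref{vertical}) give
\begin{equation}
1\le f\le(1-\delta)^{-2}.
\end{equation}
At given $k$, $U$ and $t$, the error $\delta$ vanishes when $\nu/G$, $\kappa/G$, $G$ and $1/\tau_p$ tend to zero. Drag reduction is then complete. The estimate involves the stirring only through its energy, so it holds whatever the spectrum of the horizontal turbulence.

We now return to the full RT problem and to its asymptotic state. Ref.~\cite{bmm} considers two possibilities: either the elastic energy becomes negligible, or it remains comparable to $K$. The energy balance decides between them. Equation (\ref{energy}) gives $\int_0^t\Sigma\,dr\le\lambda(K_0+W)$. Since $\bar w=0$, the Schwarz inequality and (\ref{interp}) give
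\begin{equation}
\frac{dW}{dt}=-Ag\int w(s-\bar s)\le Ag\sqrt{4Kh/3}.
\label{power}
\end{equation}
For $W>0$ it follows that $W^2\le\frac43(Ag)^2Ht\int_0^tK\,dr$, and therefore
\begin{equation}
\frac{\int_0^t\Sigma\,dr}{\int_0^tK\,dr}\le\frac23\,\tau_p\,(Ag)^2\,Ht\,\frac{K_0+W}{W^2}.
\label{ratio}
\end{equation}

In the self-similar stage $H=h=\alpha Agt^2$ and $W\simeq Agh^2/12\gg K_0$. The right side of (\ref{ratio}) is then $8\tau_p/(\alpha t)$. The elastic energy thus becomes negligible on time average, and the scaling $\Sigma\sim K$ favored in Ref.~\cite{bmm} can only be transient. The growth of the ratio of elastic to viscous dissipation reported there is compatible with this result. If it continues, it must reflect a viscous dissipation that grows more slowly than the injected power.

\section{Heat transport enhancement}
\label{s:heat}

The heat flux is proportional to $w_{rms}T_{rms}C_{wT}$, where $C_{wT}$ is the correlation between velocity and temperature. Ref.~\cite{bmm} found that polymers increase all three factors. For the plumes of Section~\ref{s:drag}, Eq.~(\ref{flux}) shows that each factor is at least $1-\delta$ times its free-fall value. It remains to show that this is an effect of elasticity, which cannot be obtained by adjusting the viscosity of a Newtonian fluid.

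We use the inverse wavenumber of the plumes and the observation time as units, and take $b_0\propto\cos x$. The initial stirring is the random shear ${\bf v}=(v(y,0),0)$, where
\begin{equation}
v(y,0)=a\sum_{j=-J}^{J}\big(\xi_j\cos2^jy+\xi_j'\sin2^jy\big).
\label{shear}
\end{equation}
Here $a\ge4$, and the $\xi_j,\xi_j'$ are independent standard Gaussian variables. For such data the horizontal flow remains a shear. The equations reduce to a sequence of linear problems and have global smooth solutions, with or without polymers. Let $\Phi=\langle wb\rangle/\|b_0\|^2$ at $t=1$, and let $\mathbb E$ denote the average over (\ref{shear}).

\begin{theorem}
\label{t:heat}
Let $\nu=\kappa=4^{-J}$, $G=\nu^{1/2}$ and $\lambda=\nu^{-1/4}$, with $J\ge1$. The polymer solution satisfies
\begin{equation}
\mathbb E\,\Phi\ge1-C\,a\sqrt J\,2^{-J/4},
\label{poly}
\end{equation}
where $C$ is an absolute constant. With the same initial data, every Newtonian fluid of viscosity $\mu\ge\nu$ and arbitrary diffusivity satisfies
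\begin{equation}
\mathbb E|\Phi|\le\max\{10\,a^{-1/7},\,\nu\}.
\label{newt}
\end{equation}
\end{theorem}

{\it Proof.} Here $k=\sqrt2$ and $\mathbb E\,U^2=(2J+1)a^2$. The error (\ref{delta}) is concave in $U^2$, so Theorem~\ref{t:drag} and Jensen's inequality give (\ref{poly}).

For the Newtonian fluid we use the path-integral approach to random shears of Avellaneda and Majda \cite{am}. The mode $j$ of $v$ decays as $e^{-m_jt}$, with $m_j=\mu4^j$. Write $b$ and $w$ as the amplitude of $b_0$ times $\mathrm{Re}(\hat be^{ix})$ and $\mathrm{Re}(\hat we^{ix})$. Then $|\hat b|\le1$ for any diffusivity, and
\[
\partial_t\hat w+iv\hat w=\mu(\partial_y^2-1)\hat w+\hat b .
\]
Hence $|\hat w|\le\min(t,1/\mu)$ and $|\Phi|\le\langle|\hat w(\cdot,1)|\rangle$. This settles the case $\mu>1/\nu$.

Let $\nu\le\mu\le1/\nu$ and $0<\Delta\le1/2$. Let $\zeta_r$ be a Brownian motion of variance $2\mu r$. The Feynman--Kac formula on $[1-\Delta,1]$ gives
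\[
|\hat w(y,1)|\le\Delta+\Big|\mathbb E_\zeta\Big\{\hat w(y+\zeta_\Delta,1-\Delta)\,
e^{-i\int_0^\Delta v(y+\zeta_r,1-r)\,dr}\Big\}\Big| .
\]
Write $v(y+\zeta_r,1-r)=v(y,1-r)+S\zeta_r+R_r$, where $S=\partial_yv(y,1)$. Conditioned on $\zeta_\Delta$, the integral $\int_0^\Delta\zeta_r\,dr$ is Gaussian with variance $\mu\Delta^3/6$. Therefore
\begin{equation}
|\hat w(y,1)|\le\Delta+e^{-\mu\Delta^3S^2/12}+\int_0^\Delta\mathbb E_\zeta|R_r|\,dr .
\label{fk}
\end{equation}

The slope $S$ is a centered Gaussian variable. Some mode has $\frac14<m_j\le1$, so $\mu\,\mathbb E S^2\ge a^2m_je^{-2m_j}\ge a^2e^{-2}$. The second term in (\ref{fk}) thus has average
\[
(1+\mu\Delta^3\,\mathbb ES^2/6)^{-1/2}\le7/(a\Delta^{3/2}).
\]

For a given path, $R_r$ has variance $a^2\sum_j|c_j|^2$, where, with $n=2^j$,
\[
|c_j|=\big|e^{-m_j(1-r)}(e^{in\zeta_r}-1)-in\zeta_re^{-m_j}\big|
\le e^{-m_j/2}\big(\tfrac12n^2\zeta_r^2+m_jr\,n|\zeta_r|\big).
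\]
Since $n^2\,\mathbb E_\zeta\zeta_r^2=2m_jr$ and $r\le\frac12$, we obtain $\mathbb E_\zeta|c_j|^2\le2r^2e^{-m_j}(3m_j^2+m_j^3)$. Each of the two terms is unimodal in $j$, so its sum is at most its maximum plus its integral. This gives
\[
\sum_je^{-m_j}(3m_j^2+m_j^3)\le12e^{-2}+27e^{-3}+5/\ln4<8 .
\]
Hence $\mathbb E\,\mathbb E_\zeta|R_r|\le4ar$. Altogether $\mathbb E|\Phi|\le\Delta+7/(a\Delta^{3/2})+2a\Delta^2$, and the choice $\Delta=a^{-4/7}$ gives (\ref{newt}). $\square$

Taking first $a$ and then $J$ large, the polymer solution carries nearly the largest possible flux, while all these Newtonian fluids carry nearly none. The comparison includes the pure solvent and the Newtonian fluid with the same total viscosity $\nu+G\lambda=\nu+\nu^{1/4}$, which tends to zero. A viscosity removes only the eddies below its own dissipative scale, and those just above that scale continue to brake the plumes. Elasticity limits the total deformation produced by eddies of all sizes.

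\section{Conclusions}

The elastic energy of an Oldroyd-B fluid bounds the deformation of the fluid, and several effects seen in simulations of RT turbulence can be derived from this fact. In the full RT problem, molecular mixing is delayed by a time of order $\tau_p\ln(1/\kappa)$, uniformly in the viscosity. For vertically uniform plumes, drag reduction can be complete and the heat flux can reach its exact maximum. At late times, on the other hand, the elastic energy is a vanishing fraction of the kinetic energy.

These results have definite limits. They concern smooth solutions for Hookean polymers without stress diffusion. With finite extensibility the relaxation rate in (\ref{lodge}) depends on the trajectory, and the argument does not carry over. Theorems~\ref{t:drag} and \ref{t:heat} concern plumes without tips, and they show a large effect only when the polymer viscosity is much larger than that of the solvent. We have not determined how polymers change $\alpha$ for a layer that grows from a flat interface. Finally, the constants are not optimized, and the theorems give no quantitative information on the runs of Ref.~\cite{bmm}, which have $\eta=0.2$ and unit Prandtl number.

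The most accessible prediction for an experiment is the delay. Density differences produced by a solute allow $\kappa$ to be lowered at fixed $G$ and $\tau_p$. The widths $h$ and $h_m$ can both be obtained from the concentration field. As long as the polymers remain Hookean, the lag between them should grow at least linearly in $\ln(1/\kappa)$, with a slope fixed by $\tau_p$ and independent of the Reynolds number.

\appendix
\section{Fermi's model as an inequality}

Fermi's model \cite{fermi}, reviewed in Ref.~\cite{bmm}, converts the released potential energy into motion of the plumes. Kalinin, Menon and Wu \cite{kmw} turned this energy balance into a rigorous bound for inviscid Newtonian flow. Their argument extends to (\ref{model}), because the polymers enter only through $\Sigma\ge0$. We give it for completeness.

Define $\varphi$ by $\varphi^4=h^2+12K_0/(Ag)$. Then $h\le\varphi^2$. Equations (\ref{energy}) and (\ref{work}) give $K+\Sigma\le Ag\,\varphi^4/12$. Since $dP/dt=Ag\,\varphi^3\dot\varphi/3$, Eqs.~(\ref{work}) and (\ref{power}) imply
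\begin{equation}
\dot\varphi\le\frac{6\kappa}{\varphi^3}+\sqrt{Ag}.
\end{equation}
The function $(\varphi(0)^4+24\kappa t)^{1/4}+\sqrt{Ag}\,t$ satisfies the opposite inequality and has the same initial value, so it bounds $\varphi$ from above. Thus $h\le h_F$ and $\Sigma\le Ag\,h_F^2/12$, with $h_F$ increasing in time. This proves (\ref{apriori}). In particular, $\alpha\le1$ for any concentration and relaxation time of the polymers.

\end{document}
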